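\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aav}{\mathbf{A}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Db}{\overline{D}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\mathrm{Tr}_{\LL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Flat bands of periodic Aharonov-Bohm Hamiltonians}
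\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a charged particle on a plane pierced by a periodic array of Aharonov-Bohm solenoids, with bounded periodic magnetic and electric backgrounds. Let $N$ be the number of solenoids and $2\pi\Phi$ the total flux in a cell. We prove that the Friedrichs Hamiltonian is free of eigenvalues for every electric potential if and only if $0\leq\Phi\leq N$. The number $\Phi$ may be irrational. When it is rational and lies in this range, the spectrum is purely absolutely continuous. For a uniform magnetic background and no electric potential, we determine the point spectrum for all values of the flux. Consequences for Pauli and Dirac operators are also given.
\end{abstract}

\maketitle

\section{Introduction}

A charged particle confined to a plane, which is crossed by a periodic array $\Sol$ of infinitely thin solenoids, has the Hamiltonian
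\begin{equation}\label{eq:H}
H=(-i\nabla+\aav)^2+V,\qquad \mathrm{curl}\,\aav=B+2\pi\sum_{a\in\Sol}\alpha_a\,\delta_a .
\end{equation}
The numbers $\alpha_a\in(0,1)$ are the Aharonov-Bohm (AB) fluxes, and $B,V$ are bounded functions with the periodicity of the array. A basic question about any periodic operator is whether it has eigenvalues. These are necessarily infinitely degenerate and are known as \emph{flat bands}.

Without magnetic fields there are none, by an argument going back to Thomas \cite{Th73}. Birman and Suslina \cite{BS98,BS99} obtained the same conclusion in two dimensions for periodic vector potentials in $L^p_{\mathrm{loc}}$, $p>2$ (see \cite{So99} for higher dimensions and \cite{Ku16} for a survey). The operator \eqref{eq:H} escapes this theory for two reasons: $\aav$ is not locally square integrable, and it cannot be chosen periodic unless the flux through a cell vanishes. The second obstacle is serious even for smooth fields. With non-zero flux, flat bands do occur, as shown by the Landau levels and by the zero modes of \cite{AC79,DN80}. The results excluding them, such as \cite{Kl10,FS15}, concern rational fluxes and generic or special potentials.

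For arrays of solenoids, the literature has mostly dealt with the \emph{existence} of flat bands. Zero modes of Pauli operators are constructed in \cite{GG02,GS04}; see also \cite{MOR04} for diamagnetic and Hardy inequalities. The work closest to ours is that of Mine and Nomura \cite{MN06}, where $B$ is constant and $V=0$. They give a condition on the flux under which a given Landau level is an eigenvalue, and show that it is necessary for the lowest level. In the threshold case they also prove absolute continuity near that level. To our knowledge, three questions have remained open: whether the condition is necessary for the higher levels, whether there are other eigenvalues, and whether the rest of the spectrum is absolutely continuous at rational flux. We know of no general answer to the last two even for $B=0$.

We answer these questions in Theorem \ref{thm:landau}. For general backgrounds, Theorem \ref{thm:main} identifies the exact range of fluxes in which no potential $V$ can produce a flat band. The statements about eigenvalues need no rationality assumption.

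The method builds on the analysis of a single solenoid by Borrelli, Correggi and Fermi \cite[\S 2.4 and \S 3.5]{BCF24}. They observe that the first order factors of the Pauli operator map the Friedrichs domain to singular functions, which are described by two \emph{charges} at the solenoid. They also single out two Dirac operators, each admitting just one of these charges. We show that a flat band produces, as the imaginary part of the quasi-momentum diverges, a generalized zero mode for each of these two Dirac operators, at least one of them non-zero. Their charges are tied by an explicit relation at every solenoid (\S\ref{sec:limit}). The product of one mode with the conjugate of the other is then a meromorphic function whose residues all have the same sign, and this leads to a contradiction (\S\ref{sec:rigid}).

Several other ingredients are borrowed. Complex quasi-momenta are due to Thomas \cite{Th73}. To use them at irrational flux (\S\ref{sec:thomas}) we rely on the trace per cell \cite{At76} and on the subharmonicity of the associated determinant \cite{Br86}, in the spirit of Herman \cite{He83}. The use of ladder operators for this model follows \cite{MN06}. The interpolation formula in \S\ref{sec:rigid} is a standard device in Bargmann-Fock spaces \cite{SW92}.

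\section{Main Results}

We identify $\R^2$ with $\CC$ and write $z=x+iy$. Let $\LL=\Z\gamma_1+\Z\gamma_2$ be a lattice with fundamental cell $\Omega$, and let $\Sol$ be an $\LL$-invariant set with $N$ points in $\Omega$, $1\leq N<\infty$. The fluxes $\alpha_a\in(0,1)$, $a\in\Sol$, and the real functions $B,V\in L^\infty(\R^2)$ are $\LL$-periodic. The restriction on $\alpha_a$ is only a normalization, since integer parts can be removed by a unitary transformation. With this normalization, the total flux per cell, in units of $2\pi$, is
\begin{equation}\label{eq:flux}
\Phi:=\frac1{2\pi}\int_\Omega B+\sum_{a\in\Sol\cap\Omega}\alpha_a .
\end{equation}
We fix the gauge $\aav=(-\partial_yh,\partial_xh)$, where $h$ is real and
\begin{equation}\label{eq:h}
\Delta h=B+2\pi\sum_{a\in\Sol}\alpha_a\delta_a,\qquad h-\frac{\pi\Phi}{2|\Omega|}\,|z|^2\ \text{ is $\LL$-periodic.}
\end{equation}
Near $a\in\Sol$ we have $h=\alpha_a\log|z-a|+h_a$ with $h_a\in C^1$. We set $\nabla_{\!\aav}:=\nabla+i\aav$ and denote by $Q$ the closure of the form
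\[
\int_{\R^2}|\nabla_{\!\aav}\psi|^2+V|\psi|^2,\qquad \psi\in C_c^\infty(\R^2\setminus\Sol).
\]
From now on $H$ is the associated self-adjoint operator, \emph{i.e.}, the Friedrichs realization of \eqref{eq:H}.

\subsection{General periodic backgrounds}

Our first result shows that a single inequality between $\Phi$ and $N$ decides whether flat bands are possible.

\begin{theorem}[Absence of flat bands]\label{thm:main}
\mbox{}
\begin{enumerate}[i)]
\item If $0\leq\Phi\leq N$, then $H$ has no eigenvalues. If in addition $\Phi$ is rational, then the spectrum of $H$ is purely absolutely continuous.
\item If $\Phi>N$ and $V=-B$, or if $\Phi<0$ and $V=B$, then $0$ is an eigenvalue of $H$ of infinite multiplicity.
\end{enumerate}
\end{theorem}

Part ii) is the Aharonov-Casher construction \cite{AC79,GS04}. It is included to show that the range in i) is optimal.

\begin{remark}[Solenoids without background field]
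\mbox{}\\
If $B=0$, then $0<\Phi<N$ automatically. Hence no periodic array of AB solenoids has a flat band, whatever the positions, the non-integer fluxes and the bounded periodic potential.
\end{remark}

\begin{remark}[Comparison with regular fields]
\mbox{}\\
For $N=0$ the condition in i) would read $\Phi=0$, which is the setting of \cite{BS98,BS99}. Each solenoid in the cell therefore widens the admissible range by one flux quantum.
\end{remark}

\subsection{Uniform background}

For the model of \cite{MN06} we can treat every value of the flux. We may assume $B\geq0$, because complex conjugation followed by a renormalization of the fluxes replaces $(B,\alpha_a)$ with $(-B,1-\alpha_a)$.

\begin{theorem}[Point spectrum in a uniform field]\label{thm:landau}
\mbox{}\\
Let $B\geq0$ be constant and $V=0$. Then the set of eigenvalues of $H$ is
\begin{equation}\label{eq:levels}
\big\{(2m-1)B\ \big|\ m\in\Z,\ 1\leq m<\Phi/N\big\},
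\end{equation}
and each of them has infinite multiplicity. If $\Phi$ is rational, then $H$ is purely absolutely continuous on the orthogonal complement of the corresponding eigenspaces.
\end{theorem}

The existence of Landau levels in the point spectrum goes back to \cite{MN06}, and we reprove it for completeness. The new statements are the converse inclusion and the absolute continuity.

\subsection{Pauli and Dirac operators}

Let $(p_1,p_2):=-i\nabla+\aav$, and let $\Pi_\pm$ be the closures of $p_1\pm ip_2$ on $C_c^\infty(\R^2\setminus\Sol)$. The self-adjoint operators
\[
H_{\mathrm D}^{(0)}:=\begin{pmatrix}0&\Pi_-\\ \Pi_-^*&0\end{pmatrix},\qquad
H_{\mathrm D}^{(\pi)}:=\begin{pmatrix}0&\Pi_+^*\\ \Pi_+&0\end{pmatrix}
\]
are the periodic counterparts of the two distinguished Dirac operators of \cite{BCF24}. Their squares are Pauli Hamiltonians in which one spin component may be singular at the solenoids.

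\begin{corollary}[Pauli and Dirac operators]\label{cor:dirac}
\mbox{}\\
Let $0\leq\Phi\leq N$. Then $H_{\mathrm D}^{(0)}$, $H_{\mathrm D}^{(\pi)}$ and their squares have no non-zero eigenvalues. If $\Phi$ is rational, they are purely absolutely continuous on the orthogonal complements of their kernels.
\end{corollary}

\begin{remark}[Scope]
\mbox{}\\
For irrational $\Phi$ we make no claim about singular continuous spectrum. Other self-adjoint realizations at the solenoids are not considered.
\end{remark}

\section{Proofs}

We construct the flat bands in \S\ref{sec:fact}. In \S\ref{sec:thomas} we show that any flat band yields solutions of arbitrarily fast exponential growth. Their limit is identified in \S\ref{sec:limit} and ruled out in \S\ref{sec:rigid}. The proofs are assembled in \S\ref{sec:end}.

After a rotation and a dilation, we may assume that $\gamma_1>0$, that $\Im\gamma_2>0$, and that distinct points of $\Sol$ are at distance larger than $2$. We put
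\[
\rho(z):=\min\{1,\mathrm{dist}(z,\Sol)\}.
\]
In a power such as $\rho^{\alpha}$, the exponent is evaluated at the point of $\Sol$ nearest to $z$. The symbol $\asymp$ stands for two-sided bounds with positive constants.

\subsection{Factorization and existence of flat bands}\label{sec:fact}

With $\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$, consider on $\CC\setminus\Sol$ the differential expressions
\[
D:=e^{-h}\,\partial\, e^{h}=\tfrac i2(p_1-ip_2),\qquad
\Db:=e^{h}\,\db\, e^{-h}=\tfrac i2(p_1+ip_2),\qquad H_0:=p_1^2+p_2^2 .
\]
They satisfy
\begin{equation}\label{eq:fact}
H_0=-4\Db D+B=-4D\Db-B,\qquad D+\Db=\partial_x+iA_1 .
\end{equation}
If $B$ is constant, it follows that
\begin{equation}\label{eq:ladder}
H_0D=D(H_0-2B),\qquad H_0\Db=\Db(H_0+2B).
\end{equation}
The magnetic translations
\[
(T_\gamma\psi)(z):=e^{i\pi\Phi\,\Im(\overline\gamma z)/|\Omega|}\,\psi(z+\gamma),\qquad\gamma\in\LL,
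\]
commute with $D$, $\Db$ and $H$. They commute with each other when $\Phi\in\Z$.

\begin{lemma}\label{lem:sigma}
Let $(m_a)_{a\in\Sol}$ be a periodic family of non-negative integers. There is an entire function $\sigma$, vanishing to order $m_a$ at each $a\in\Sol$ and nowhere else, such that
\[
|\sigma|\,e^{-h}=e^{v+c|z|^2},\qquad c=\frac{\pi}{2|\Omega|}\Big(\sum_{a\in\Sol\cap\Omega}m_a-\Phi\Big),
\]
where $v$ is periodic and $e^v\asymp\rho^{\,m-\alpha}$.
\end{lemma}

\begin{proof}
The periodic measure $2\pi\sum_a(m_a-\alpha_a)\delta_a-B-4c$ has mean zero, so it equals $\Delta v$ for a real periodic $v$. The function $v$ is continuous off $\Sol$, and $v-(m_a-\alpha_a)\log|z-a|$ is bounded near $a$. Since $\Delta(h+v+c|z|^2)=2\pi\sum_a m_a\delta_a$, the Weierstrass theorem gives $h+v+c|z|^2=\log|\sigma|$ with $\sigma$ entire.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ii) and of the existence part of Theorem \ref{thm:landau}]
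\mbox{}\\
Let $m\geq1$ be an integer with $mN<\Phi$. Take $\sigma$ from Lemma \ref{lem:sigma} with all $m_a=m$, so that $c<0$. For any polynomial $P$, the function $\phi:=e^{-h}\,\overline{\sigma P}$ satisfies $D\phi=0$, and hence $H_0\phi=B\phi$. It has Gaussian decay and is $O(\rho^{m-\alpha})$ near $\Sol$.

Suppose that $m=1$, or that $B$ is constant, and put $\psi:=\Db^{\,m-1}\phi$. Both $h$ and $\log|\sigma|$ are sums of a quadratic and a periodic function, so each derivative costs at most a factor $C(|z|+\rho^{-1})$. Therefore $\psi=O(\rho^{1-\alpha})$ and $\nabla_{\!\aav}\psi=O(\rho^{-\alpha})$, both with Gaussian decay. Cutting off near $\Sol$ and at infinity shows that $\psi\in\dom[Q]$.

For $m=1$ and $V=-B$ we have obtained an infinite-dimensional kernel. For constant $B>0$ and $V=0$, \eqref{eq:ladder} gives $H\psi=(2m-1)B\psi$. The map $P\mapsto\psi$ is injective because $D^{m-1}\psi=(m-1)!\,(-B/2)^{m-1}\phi$.

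If $\Phi<0$ and $V=B$, take $\psi=e^hP$. It is annihilated by $\Db$, has Gaussian decay and is $O(\rho^\alpha)$. As above it belongs to $\dom[Q]$, and $H\psi=0$ by \eqref{eq:fact}.
\end{proof}

\subsection{Complex quasi-momenta}\label{sec:thomas}

Fix $\lambda\in\R$. We call $\psi$ a \emph{solution} if $\chi\psi\in\dom[Q]$ for all $\chi\in C_c^\infty(\R^2)$ and $(H_0+V-\lambda)\psi=0$ on $\CC\setminus\Sol$. By elliptic regularity, $\psi\in W^{2,p}_{\mathrm{loc}}(\CC\setminus\Sol)$ for all $p<\infty$. For $\tau>0$, a \emph{$\tau$-solution} is a non-zero solution with
\[
\|e^{-\tau x}\psi\|_*<\infty,\qquad\text{where}\quad \|u\|_*:=\sup_{\gamma\in\LL}\|u\|_{L^2(\Omega+\gamma)} .
\]
If $\Phi\in\Z$, we say that a function $u$ has \emph{quasi-momentum} $\kv=(k_1,k_2)\in\R^2$ when $T_{\gamma_j}u=e^{i\kv\cdot\gamma_j}u$ for $j=1,2$.

We note that $\dom[Q]$ embeds compactly in $L^2_{\mathrm{loc}}(\R^2)$. Away from $\Sol$ this is Rellich's theorem. No mass can concentrate at $\Sol$, since the diamagnetic inequality $|\nabla|\psi||\leq|\nabla_{\!\aav}\psi|$ provides an $L^4$ bound.

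\begin{proposition}[Exponentially growing solutions]\label{prop:thomas}
\mbox{}
\begin{enumerate}[i)]
\item For any $\Phi\in\R$, if $\lambda$ is an eigenvalue of $H$, then there is a $\tau$-solution for every $\tau>0$.
\item Let $\Phi\in\Z$. Let $\mathcal E$ be the set of those $\lambda$ for which there is $k_2\in\R$ with the following property: for all $k_1\in\R$ and $\tau>0$, there is a $\tau$-solution $\psi$ such that $e^{-\tau x}\psi$ has quasi-momentum $(k_1,k_2)$. Then the spectral measure of $H$ vanishes on every Borel set of Lebesgue measure zero disjoint from $\mathcal E$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with ii), which is the classical argument of \cite{Th73}. The operator $H$ is the direct integral, over $\kv\in[0,2\pi/\gamma_1)\times[0,2\pi/\Im\gamma_2)$, of the operators $(-i\nabla+\aav+\kv)^2+V$ acting on functions of quasi-momentum zero. For fixed $k_2$ they form an entire family of type (A) in $k_1$, with compact resolvent. For real $k_1$ their eigenvalues can thus be arranged in countably many analytic branches \cite[Thm. VII.3.9]{Ka80}.

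If a branch is constantly equal to $\lambda$, then $\lambda$ is an eigenvalue for every complex value of the first parameter \cite[Thm. VII.1.10]{Ka80}. An eigenfunction $u$ at $(k_1-i\tau,k_2)$ gives the $\tau$-solution $e^{\tau x+ik_1x+ik_2y}u$, so $\lambda\in\mathcal E$. Under a non-constant branch, the preimage of a null set is a null set. Fubini's theorem now gives ii).

We split the proof of i) in two steps. For $k\in\CC$ put $W(k):=2kp_1+k^2$ and $H(k):=H+W(k)$ on $\dom(H)$. For real $k$ we have $H(k)=e^{-ikx}He^{ikx}$.

\smallskip
\textsl{Step 1. The operator $L:=H(-i\tau)-\lambda$ satisfies no estimate $\|u\|_2\leq C\|Lu\|_2$.}
Let $\mathcal M$ be the von Neumann algebra of bounded operators commuting with all $T_\gamma$. The formula $\tr(K):=\mathrm{Tr}(1_\Omega K1_\Omega)$, $K\geq0$, defines a faithful normal trace on $\mathcal M$. The trace property follows from
\[
\tr(K^*K)=\sum_{\gamma}\|1_{\Omega+\gamma}K1_\Omega\|_{\mathrm{HS}}^2=\sum_{\gamma}\|1_{\Omega}K1_{\Omega-\gamma}\|_{\mathrm{HS}}^2=\tr(KK^*).
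\]
By the diamagnetic inequality $|e^{-H}u|\leq e^{\|V\|_\infty}e^{\Delta}|u|$ (see \cite{HS04,MOR04}), the operator $e^{-H}1_\Omega$ is Hilbert-Schmidt. Hence $P:=1_{(-\infty,E]}(H)$ has finite trace for every $E$.

Let $P^\perp=1-P$. Since $\|p_1u\|_2^2\leq Q[u]+\|V\|_\infty\|u\|_2^2$, we can fix $E>\lambda$ so large that $\|W(k)(H-\lambda)^{-1}P^\perp\|\leq\frac12$ for $|k|\leq3\tau$. Then $P^\perp(H(k)-\lambda)P^\perp$ is invertible on $\mathrm{ran}\,P^\perp$; call its inverse $G(k)$. Put
\[
J(k):=P-G(k)P^\perp W(k)P,\qquad F(k):=(H(k)-\lambda)J(k).
\]
We have $P^\perp F(k)=0$, so $F$ is a holomorphic function with values in $P\mathcal MP$. From now on we view $F(k)$ as an operator on $\mathrm{ran}\,P$.

Let $t>0$ be the trace of the projection onto $\ker(H-\lambda)$. For real $k$, the projection onto $\ker(H(k)-\lambda)=e^{-ikx}\ker(H-\lambda)$ also lies in $\mathcal M$ and has trace $t$. Every $u$ in this kernel satisfies $u=J(k)Pu$, so $P$ maps the kernel injectively into $\ker F(k)$. By polar decomposition, the projection onto $\ker F(k)$ has trace at least $t$.

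For $0<\varepsilon<1$ consider the smooth function $s_\varepsilon(k):=\tr\log\big(F(k)^*F(k)+\varepsilon\big)$, the logarithm being taken in $P\mathcal MP$. It is subharmonic, because
\[
\partial_k\partial_{\bar k}s_\varepsilon=\varepsilon\,\tr\Big[(F^*F+\varepsilon)^{-1}(F')^*(FF^*+\varepsilon)^{-1}F'\Big]\geq0 .
\]
On the half-disk $\{|k|\leq2\tau,\ \Im k\leq0\}$ we have $s_\varepsilon\leq C$, and on its diameter $s_\varepsilon\leq C+t\log\varepsilon$, with $C$ independent of $\varepsilon$. The diameter has positive harmonic measure, so $s_\varepsilon(-i\tau)\to-\infty$ as $\varepsilon\to0$. Hence there are unit vectors $v_j\in\mathrm{ran}\,P$ with $F(-i\tau)v_j\to0$. The vectors $u_j=J(-i\tau)v_j$ satisfy $\|u_j\|_2\geq1$ and $Lu_j\to0$.

\smallskip
\textsl{Step 2. Construction of a $\tau$-solution.}
Testing with local cut-offs gives the Caccioppoli estimate
\begin{equation}\label{eq:cacc}
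\|\nabla_{\!\aav}u\|_*\leq C\big(\|u\|_*+\|Lu\|_*\big),\qquad u\in\dom(H).
\end{equation}
Suppose that $\|u\|_*\leq C\|Lu\|_*$ on $\dom(H)$. For $e_\gamma(z):=\exp\big(-\eta\sqrt{1+|z-\gamma|^2}\big)$ and $0<\eta<1$ we have
\[
|L(e_\gamma u)-e_\gamma Lu|\leq C\eta\big(|e_\gamma u|+|\nabla_{\!\aav}(e_\gamma u)|\big).
\]
For small $\eta$ this error can be absorbed using \eqref{eq:cacc}, and we get $\|e_\gamma u\|_*\leq C\|e_\gamma Lu\|_*$. Consequently
\[
\|u\|^2_{L^2(\Omega+\gamma)}\leq C\sum_{\gamma'\in\LL}e^{-2\eta|\gamma-\gamma'|}\,\|Lu\|^2_{L^2(\Omega+\gamma')} .
\]
Summing over $\gamma$ contradicts Step 1.

There are therefore $u_j\in\dom(H)$ with $\|u_j\|_*=1$ and $\|Lu_j\|_*\to0$. After magnetic translations we may assume $\|u_j\|_{L^2(\Omega)}\geq\frac12$. By \eqref{eq:cacc}, along a subsequence $\chi u_j\to\chi u$ weakly in $\dom[Q]$ and strongly in $L^2$, for every $\chi\in C_c^\infty(\R^2)$. Then $u\neq0$, $\|u\|_*\leq1$, and $e^{\tau x}u$ is a $\tau$-solution.
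\end{proof}

\subsection{The limit of large imaginary quasi-momentum}\label{sec:limit}

In this subsection and the next one, we assume one of the following alternatives, which also define an integer $n$:
\begin{enumerate}[(A)]
\item $0\leq\Phi\leq N$ and $n=0$, with $B$, $V$ and $\lambda$ arbitrary;
\item $B>0$ is constant, $V=0$, $nN<\Phi\leq(n+1)N$ with $n\geq1$, and $\lambda\notin\{B,3B,\dots,(2n-1)B\}$.
\end{enumerate}
In both cases $d:=\Phi-nN\in[0,N]$. We can therefore choose one of the fluxes, denoted by $\alpha_*$, such that
\begin{equation}\label{eq:star}
N_>\leq d\leq N_\geq,
\end{equation}
where $N_>$ and $N_\geq$ count the points $a\in\Sol\cap\Omega$ with $\alpha_a>\alpha_*$ and $\alpha_a\geq\alpha_*$, respectively. We put
\[
\beta_a:=\alpha_a-n,\qquad \beta_*:=\alpha_*-n,\qquad \Sol_*:=\{a\in\Sol\,|\,\alpha_a=\alpha_*\}.
\]

Consider continuous functions $f,g$ on $\CC\setminus\Sol$ such that
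\begin{equation}\label{eq:zero}
\Db f=0,\qquad Dg=0,\qquad |f|\leq C\rho^{\beta-1},\qquad |g|\leq C\rho^{-\beta}.
\end{equation}
Then $e^{-h}f$ is meromorphic, with poles of order at most $n+1$ on $\Sol$, and $e^h\overline g$ is entire, with zeros of order at least $n$ on $\Sol$. In particular the \emph{charges}
\[
p_a:=\lim_{z\to a}|z-a|^{-\alpha_a}(z-a)^{n+1}f(z),\qquad
q_a:=\lim_{z\to a}|z-a|^{\alpha_a}(\overline{z-a})^{-n}g(z)
\]
exist and form bounded families.

\begin{definition}[Matched pair]
\mbox{}\\
A pair $(f,g)$ satisfying \eqref{eq:zero} is \emph{matched} if
\begin{equation}\label{eq:match}
p_a=0\ \text{ if }\alpha_a<\alpha_*,\qquad q_a=0\ \text{ if }\alpha_a>\alpha_*,\qquad
\Gamma(\beta_*)\,p_a=\Gamma(1-\beta_*)\,q_a\ \text{ if }a\in\Sol_* .
\end{equation}
\end{definition}

For $n=0$, the spinors $(f,0)$ and $(0,g)$ are generalized zero modes of $H_{\mathrm D}^{(0)}$ and $H_{\mathrm D}^{(\pi)}$. Up to constants, $p_a$ and $q_a$ are then the charges of \cite{BCF24}.

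By Dirichlet's theorem on simultaneous approximation, there is a sequence of values $\tau\to+\infty$, all integer multiples of $2\pi/\Im\gamma_2$, along which
\begin{equation}\label{eq:phases}
e^{i\tau y}\ \text{ is $\LL$-periodic},\qquad e^{i\tau\Im a}\to1\quad\text{for every }a\in\Sol .
\end{equation}
We fix such a sequence and pass to subsequences without changing notation.

\begin{proposition}[Limit of $\tau$-solutions]\label{prop:limit}
\mbox{}\\
Assume {\rm(A)} or {\rm(B)}, and suppose that there is a $\tau$-solution $\psi_\tau$ for each $\tau$ in the sequence. Then there is a matched pair $(f,g)\neq(0,0)$. If $\Phi\in\Z$ and all the functions $e^{-\tau x}\psi_\tau$ have quasi-momentum $\kv$, then $f$ and $g$ have quasi-momentum $\kv$ too.
\end{proposition}

\begin{proof}
\textsl{Step 1. A first order system and its normalization.}
Write $\psi=\psi_\tau$ and $\varphi:=D^n\psi$, and define
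\[
u_{-1}:=e^{-\tau x}\,\Db\varphi,\qquad u_m:=\tau^{1-m}e^{-\tau x}D^m\varphi\quad(0\leq m\leq n+1).
\]
The functions $\mu_m:=\frac14\big((2n+2m-1)B+V-\lambda\big)$ are bounded and independent of $\tau$. By \eqref{eq:fact}, and by \eqref{eq:ladder} in case (B), we have on $\CC\setminus\Sol$
\begin{equation}\label{eq:system}
\begin{aligned}
(D+\tfrac\tau2)\,u_{-1}&=\tau^{-1}\mu_0u_0, &\qquad (D+\tfrac\tau2)\,u_m&=\tau u_{m+1} &&(0\leq m\leq n),\\
(\Db+\tfrac\tau2)\,u_0&=\tau u_{-1}, &\qquad (\Db+\tfrac\tau2)\,u_m&=\tau^{-1}\mu_mu_{m-1} &&(1\leq m\leq n+1).
\end{aligned}
\end{equation}
On $\Sigma_\tau:=\{\tau\rho\geq1\}$ we introduce the weights
\[
w_+:=\tau^{\beta_*}\rho^{\beta-1},\qquad w_-:=\tau^{1-\beta_*}\rho^{-\beta},\qquad w_m:=w_++\tau^{-2m}w_-\quad(m\geq0).
\]
Direct computation gives
\[
\frac{\rho\,w_-}{\tau^{2n+1}w_+}=\tau^{-2\alpha_*}\rho^{2n+2-2\alpha},\qquad
\frac{\rho\,w_+}{\tau\,w_-}=\tau^{2\alpha_*-2}\rho^{2\alpha}(\tau\rho)^{-2n}.
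\]
With $\delta:=\min\{\alpha_*,1-\alpha_*\}$ and $\tau\geq1$, it follows that on $\Sigma_\tau$
\begin{equation}\label{eq:weights}
\tau^{-1}w_n\leq2\tau^{-\delta}\rho^{-1}w_+,\qquad \tau^{-1}w_0\leq2\tau^{-\delta}\rho^{-1}w_-,\qquad w_{n+1}\leq2w_+ .
\end{equation}

Consider the function
\[
S_\tau:=\max\Big\{\frac{|u_{-1}|}{w_-},\frac{|u_0|}{w_0},\dots,\frac{|u_{n+1}|}{w_{n+1}}\Big\}\qquad\text{on }\Sigma_\tau .
\]
For each $\tau$ it is bounded, by interior elliptic estimates and translation covariance. We check that it does not vanish identically when $\tau$ is large.

In case (A), $|\psi|\in H^1_{\mathrm{loc}}(\R^2)$, and Kato's inequality gives $\Delta|\psi|\geq-C|\psi|$ off $\Sol$. Points have zero capacity, so this inequality holds on $\R^2$. By the maximum principle on small disks, there is $r_1>0$ independent of $\psi$ such that
\begin{equation}\label{eq:maxp}
\sup_{0<|z-a|\leq r}|\psi|\leq2\sup_{|z-a|=r}|\psi|\qquad\text{for }r\leq r_1,\ a\in\Sol .
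\end{equation}
So $\psi$ cannot vanish on $\Sigma_\tau$. In case (B), we have $(-4)^n\Db^{\,n}\varphi=\prod_{m=1}^n\big(\lambda-(2m-1)B\big)\psi\neq0$. Hence $\varphi$ is a non-zero real analytic function on $\CC\setminus\Sol$, and it cannot vanish on $\Sigma_\tau$ either.

Replacing $\psi$ by a suitable multiple of a magnetic translate, we may thus assume
\begin{equation}\label{eq:norm}
\sup_{\Sigma_\tau}S_\tau=1,\qquad\sup_{\Sigma_\tau\cap\Omega}S_\tau\geq\tfrac12 .
\end{equation}
This does not affect the quasi-momentum when $\Phi\in\Z$.

\smallskip
\textsl{Step 2. Compactness at distance $1/\tau$ from a solenoid.}
Fix $a\in\Sol$ and write $\alpha=\alpha_a$, $\beta=\beta_a$ and $Z=X+iY:=\tau(z-a)$. With $\kappa_\pm:=\tau^{1\pm(\alpha_*-\alpha)}$, we have $w_+=\kappa_+|Z|^{\beta-1}$ and $w_-=\kappa_-|Z|^{-\beta}$ for $1\leq|Z|\leq\tau$. Since $|\alpha-\alpha_*|<1$,
\begin{equation}\label{eq:kappa}
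\tau^{-2}\,\kappa_\pm/\kappa_\mp\to0 .
\end{equation}
Define the following functions of $Z$:
\[
U_{-1}:=\frac{e^Xu_{-1}}{\kappa_-},\qquad U_0:=\frac{e^Xu_0}{\kappa_++\kappa_-},\qquad U_m:=\frac{e^Xu_m}{\kappa_+}\quad(1\leq m\leq n+1).
\]
They are constant multiples of $\Db\varphi$, $\varphi$ and $D^m\varphi$, evaluated at $a+Z/\tau$. By \eqref{eq:norm} and \eqref{eq:kappa}, they are bounded on bounded subsets of $\{|Z|\geq1\}$, uniformly in $\tau$.

In the variable $Z$, the coefficients of $\tau^{-1}D$ and $\tau^{-1}\Db$ converge locally uniformly in $\CC\setminus\{0\}$ to those of
\[
D_0:=|Z|^{-\alpha}\,\partial\,|Z|^\alpha,\qquad \Db_0:=|Z|^{\alpha}\,\db\,|Z|^{-\alpha}.
\]
Suppose for the moment that
\begin{enumerate}[(a)]
\item the functions $U_m$ are locally bounded in $\CC\setminus\{0\}$, uniformly in $\tau$.
\end{enumerate}
By \eqref{eq:system} and \eqref{eq:kappa}, the same then holds for $\partial U_{-1}$ and for $\db U_m$, $m\geq0$. By the Cauchy-Pompeiu formula the $U_m$ are locally equicontinuous. Along a subsequence they converge locally uniformly in $\CC\setminus\{0\}$ to functions $\widehat U_m$, which satisfy
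\begin{equation}\label{eq:inner}
\begin{gathered}
\Db_0\widehat U_1=0,\qquad D_0\widehat U_{-1}=0,\qquad D_0\widehat U_m=\widehat U_{m+1}\quad(1\leq m\leq n),\\
D_0\widehat U_0=\theta\,\widehat U_1,\qquad \Db_0\widehat U_0=(1-\theta)\,\widehat U_{-1}.
\end{gathered}
\end{equation}
Here $\theta:=\lim\kappa_+/(\kappa_++\kappa_-)$ equals $1$, $\frac12$ or $0$, according to whether $\alpha<\alpha_*$, $\alpha=\alpha_*$ or $\alpha>\alpha_*$. We now prove (a), together with the following statement:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item the holomorphic function $Z^{n+1}|Z|^{-\alpha}\widehat U_1$ and the antiholomorphic function $\overline Z^{-n}|Z|^{\alpha}\widehat U_{-1}$ have removable singularities at $0$.
\end{enumerate}
This is where the Friedrichs boundary condition enters.

\emph{Case} (A). By \eqref{eq:maxp}, $U_0$ is uniformly bounded for $0<|Z|\leq1$. Put
\[
h^\tau(Z):=\alpha\log|Z|+h_a(a+Z/\tau)-h_a(a),\qquad K:=Ze^{-h^\tau}U_1 .
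\]
The function $K$ is square integrable on the unit disk, because $\nabla_{\!\aav}\psi\in L^2_{\mathrm{loc}}(\R^2)$. By \eqref{eq:system} and \eqref{eq:kappa},
\[
\db K=\tau^{-2}\mu_1\,(1+\kappa_-/\kappa_+)\,Ze^{-h^\tau}U_0\to0
\]
uniformly on the punctured unit disk. Subtracting from $K$ the Cauchy transform of this expression leaves a square integrable holomorphic function on the punctured disk, whose singularity is removable. So $K$ is uniformly $o(1)$-close to a holomorphic function on the disk. The latter is uniformly bounded by the maximum principle. This proves (a) and (b) for $U_1$. For $U_{-1}$, apply the same argument to the complex conjugate of $e^{h^\tau}U_{-1}$.

\emph{Case} (B). A smooth change of gauge near $a$ reduces $h$ to $\alpha\log r+Br^2/4$, where $z-a=re^{i\vartheta}$. We normalize it to be the identity at $a$, so that it does not affect the limits. By \eqref{eq:ladder}, the coefficient $R(r)$ of $e^{i\ell\vartheta}$ in $D^j\psi$ solves
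\begin{equation}\label{eq:radial}
R''+\frac{R'}r=\Big[\Big(\frac{\ell+\alpha}r+\frac{Br}2\Big)^2-\lambda+2jB\Big]R .
\end{equation}
Since $\ell+\alpha\notin\Z$, this equation has two Frobenius solutions, of the form $r^{\pm(\ell+\alpha)}$ times a power series in $r^2$ with constant term $1$. For $j=0$, local finiteness of the energy selects the exponent $|\ell+\alpha|$. The formula
\[
D\big(Re^{i\ell\vartheta}\big)=\tfrac12\Big(R'+\frac{\ell+\alpha}rR+\frac{Br}2R\Big)e^{i(\ell-1)\vartheta}
\]
shows that $D$ maps a Frobenius solution to a multiple of the Frobenius solution with the same sign. Hence the $\ell$-th coefficient of $D^j\psi$ is a multiple of a function $R_{j,\ell}=r^s(1+O(r^2))$ independent of $\tau$, where
\begin{equation}\label{eq:exponent}
s=\ell+\alpha\quad\text{if }\ell\geq-j,\qquad s=-(\ell+\alpha)\quad\text{if }\ell<-j .
\end{equation}

Let $r\leq r'$ be sufficiently small, independently of $\ell$. If $s>0$, then $|R_{j,\ell}|$ vanishes at the origin and is a subsolution of $\Delta+|\lambda-2jB|$ by \eqref{eq:radial}, so $|R_{j,\ell}(r)|\leq2|R_{j,\ell}(r')|$. For the finitely many $\ell$ with $s<0$ we have $|R_{j,\ell}(r)|\leq2(r/r')^{s}|R_{j,\ell}(r')|$. Now $U_m$ is a multiple of the rescaled $D^{n+m}\psi$; for $m=-1$ this follows from $\Db\varphi=\mu_0D^{n-1}\psi$. By Parseval's identity, the $L^2$ norm of $U_m$ on a circle $|Z|=t<1$ is controlled by its norm on $|Z|=1$, locally uniformly in $t$ and uniformly in $\tau$. Interior elliptic estimates give (a).

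In the limit, the $\ell$-th coefficient of $\widehat U_m$ is a multiple of $|Z|^s$, with $s$ given by \eqref{eq:exponent} for $j=n+m$. The equation $\Db_0\widehat U_1=0$ allows only the exponent $\ell+\alpha$, so $\widehat U_1$ contains only the modes $\ell\geq-n-1$. The equation $D_0\widehat U_{-1}=0$ allows only the exponent $-(\ell+\alpha)$, so $\widehat U_{-1}$ contains only the modes $\ell\leq-n$. This is (b).

\smallskip
\textsl{Step 3. The relation between the charges.}
By \eqref{eq:norm} and \eqref{eq:kappa}, for $|Z|\geq1$ we have
\begin{equation}\label{eq:growth}
|\widehat U_1|\leq e^X|Z|^{\beta-1},\qquad|\widehat U_{-1}|\leq e^X|Z|^{-\beta},\qquad|\widehat U_0|\leq e^X\big(|Z|^{\beta-1}+|Z|^{-\beta}\big).
\end{equation}
Multiplied by $e^{-Z}$ and $e^{-\overline Z}$ respectively, the two functions in (b) become bounded. By Liouville's theorem there are $p,q\in\CC$ such that
\begin{equation}\label{eq:profiles}
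\widehat U_1=p\,|Z|^\alpha Z^{-n-1}e^Z,\qquad\widehat U_{-1}=q\,|Z|^{-\alpha}\,\overline Z^{\,n}e^{\overline Z}.
\end{equation}
For holomorphic $F$ one has $D_0(|Z|^\alpha F)=|Z|^\alpha(F'+\alpha F/Z)$. Therefore \eqref{eq:inner} gives
\begin{equation}\label{eq:top}
\widehat U_{n+1}=p\,|Z|^\alpha Z^{-n-1}e^Z\big(1+O(|Z|^{-1})\big)\qquad\text{as }|Z|\to\infty .
\end{equation}
A function annihilated by both $D_0$ and $\Db_0$ is locally a multiple of $e^{-i\alpha\arg Z}$. Since $\alpha\notin\Z$, it must vanish. So the second line of \eqref{eq:inner} determines $\widehat U_0$, and termwise integration yields
\begin{equation}\label{eq:U0}
\widehat U_0=\theta p\,|Z|^\alpha\sum_{j\geq0}\frac{Z^{j-n}}{j!\,(j+\beta)}+(1-\theta)q\,|Z|^{-\alpha}\sum_{j\geq0}\frac{\overline Z^{\,j+n+1}}{j!\,(j+1-\beta)} .
\end{equation}
For $s\notin\Z$ and $t>0$, recall the series for the incomplete gamma function:
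\[
\sum_{j\geq0}\frac{(-1)^j\,t^{j+s}}{j!\,(j+s)}=\Gamma(s)-\int_t^\infty \xi^{s-1}e^{-\xi}\,d\xi .
\]
Hence $\widehat U_0(-t)\to(-1)^n\big[\theta p\,\Gamma(\beta)-(1-\theta)q\,\Gamma(1-\beta)\big]$ as $t\to+\infty$. By \eqref{eq:growth} this limit is zero, so
\begin{equation}\label{eq:relation}
\theta\,\Gamma(\beta)\,p=(1-\theta)\,\Gamma(1-\beta)\,q .
\end{equation}
By a diagonal argument, we may assume that the conclusions of Steps 2 and 3 hold at all $a\in\Sol$ along a single subsequence.

\smallskip
\textsl{Step 4. The limit away from the solenoids.}
Put
\[
f_\tau:=\tau^{-\beta_*}e^{-i\tau y}u_{n+1},\qquad g_\tau:=\tau^{\beta_*-1}e^{i\tau y}u_{-1}.
\]
Note that $\db e^{-i\tau y}=\frac\tau2e^{-i\tau y}$ and $\partial e^{i\tau y}=\frac\tau2e^{i\tau y}$. By \eqref{eq:system}, \eqref{eq:weights} and \eqref{eq:norm}, on $\Sigma_\tau$ we have
\begin{equation}\label{eq:outer}
|f_\tau|\leq2\rho^{\beta-1},\quad|\Db f_\tau|\leq C\tau^{-\delta}\rho^{\beta-2},\qquad
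|g_\tau|\leq\rho^{-\beta},\quad|Dg_\tau|\leq C\tau^{-\delta}\rho^{-\beta-1}.
\end{equation}
Along a subsequence, $(f_\tau,g_\tau)$ therefore converges locally uniformly in $\CC\setminus\Sol$ to a pair $(f,g)$ satisfying \eqref{eq:zero}. The statement about quasi-momenta follows from the periodicity of $e^{i\tau y}$.

To identify the charges, fix $a$ and set $P_\tau:=(z-a)^{n+1}e^{h_a(a)-h}f_\tau$. On the annulus $1/\tau\leq|z-a|\leq1$, \eqref{eq:outer} gives
\[
|P_\tau|\leq C,\qquad|\db P_\tau|\leq C\tau^{-\delta}|z-a|^{-1}.
\]
Apply the Cauchy-Pompeiu formula on this annulus, at a point with $2/\tau\leq|z-a|\leq\frac12$. The outer circle contributes a holomorphic function with bounded derivative on $\{|z-a|\leq\frac12\}$; call $c_\tau$ its value at $a$. The inner circle contributes $O((\tau|z-a|)^{-1})$, and the area term is $O(\tau^{-\delta}\log\tau)$. Thus
\begin{equation}\label{eq:neck}
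|P_\tau(z)-c_\tau|\leq C\Big(|z-a|+\frac1{\tau|z-a|}+\tau^{-\delta}\log\tau\Big),\qquad\frac2\tau\leq|z-a|\leq\frac12 .
\end{equation}
By \eqref{eq:phases} and \eqref{eq:top}, for fixed $Z$,
\[
P_\tau(a+Z/\tau)\to Z^{n+1}|Z|^{-\alpha}e^{-Z}\,\widehat U_{n+1}(Z)=p\,\big(1+O(|Z|^{-1})\big).
\]
Inserting this in \eqref{eq:neck} and letting $|Z|\to\infty$, we find $c_\tau\to p$. Next, letting $\tau\to\infty$ in \eqref{eq:neck} at fixed $z$, and then $z\to a$, we find $p_a=p$.

The same argument applies to $(z-a)^{-n}e^{h-h_a(a)}\,\overline{g_\tau}$ and gives $q_a=q$. Therefore \eqref{eq:relation} is exactly \eqref{eq:match}, and $(f,g)$ is matched.

\smallskip
\textsl{Step 5. The limit is not zero.}
Suppose that $f=g=0$. In this step, $u=o(w)$ means that $|u|/w\to0$ uniformly on the intersection of $\Sigma_\tau$ with any fixed bounded set.

All the charges vanish. By \eqref{eq:inner}, \eqref{eq:profiles} and \eqref{eq:U0}, so do all the functions $\widehat U_m$. Consequently, for every $a\in\Sol$ and $T\geq1$,
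\begin{equation}\label{eq:core}
S_\tau\to0\quad\text{uniformly on }\{1\leq\tau|z-a|\leq2T\}.
\end{equation}
Moreover $f_\tau,g_\tau\to0$ on compact subsets of $\CC\setminus\Sol$. The region in between is controlled by \eqref{eq:neck}, with $c_\tau\to0$, and by its analogue for $g_\tau$. We conclude that
\begin{equation}\label{eq:ends}
u_{n+1}=o(w_+),\qquad u_{-1}=o(w_-).
\end{equation}

It remains to treat $u_0,\dots,u_n$. Adding the equations in \eqref{eq:system} gives $(\partial_x+iA_1+\tau)u_m=\tau v_m$, where
\[
v_0:=u_1+u_{-1},\qquad v_m:=u_{m+1}+\tau^{-2}\mu_mu_{m-1}\quad(1\leq m\leq n).
\]
Let $\tau\rho(z)\geq2T$. The segment $I=[z-T/\tau,z]$ lies in $\Sigma_\tau$, and each weight varies on $I$ by a factor bounded independently of $T$ and $\tau$. Since $A_1$ is real, integration along $I$ gives
\[
|u_m(z)|\leq e^{-T}|u_m(z-T/\tau)|+\sup_I|v_m| .
\]
For $0\leq l\leq m\leq n$ we have $|u_m|\leq w_m\leq w_l$. Using \eqref{eq:core} and letting $T\to\infty$, we obtain the implication
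\begin{equation}\label{eq:imp}
v_m=o(w_l)\quad\Longrightarrow\quad u_m=o(w_l).
\end{equation}

We show by induction on $l=0,\dots,n$ that $u_m=o(w_l)$ for all $m\geq l$. For $m\geq\max\{l,1\}$ we have $\tau^{-2}u_{m-1}=o(w_l)$. If $l=0$, this follows from $|u_{m-1}|\leq w_0$. If $l\geq1$, it follows from the induction hypothesis and from $\tau^{-2}w_{l-1}\leq w_l$. Starting from \eqref{eq:ends}, we can then apply \eqref{eq:imp} successively to $m=n,n-1,\dots,l$, which completes the induction.

In particular $u_m=o(w_m)$ for all $m\geq0$. Together with \eqref{eq:ends}, this contradicts \eqref{eq:norm}.
\end{proof}

\subsection{Rigidity of matched pairs}\label{sec:rigid}

\begin{proposition}[Vanishing of matched pairs]\label{prop:rigid}
\mbox{}\\
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}[i)]
\item If $\Phi\notin\Z$, then every matched pair is zero.
\item If $\Phi\in\Z$, then for all $k_1$ outside a countable set and for all $k_2$, every matched pair with quasi-momentum $(k_1,k_2)$ is zero.
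\end{enumerate}
\end{proposition}

\begin{proof}
Let $(f,g)$ be matched. The function $f\overline g=(e^{-h}f)(e^h\overline g)$ is meromorphic with at most simple poles, and its residue at $a$ is $p_a\overline{q_a}$. By \eqref{eq:match}, in the sense of distributions,
\begin{equation}\label{eq:res}
\db(f\overline g)=\pi\,\frac{\Gamma(1-\beta_*)}{\Gamma(\beta_*)}\sum_{a\in\Sol_*}|q_a|^2\,\delta_a .
\end{equation}
The constant is finite and non-zero because $\beta_*\notin\Z$.

We apply Lemma \ref{lem:sigma} twice. For $\sigma_1$ we take $m_a=n+1$ if $\alpha_a\geq\alpha_*$, and $m_a=n$ otherwise. For $\sigma_2$ we take $m_a=n+1$ if $\alpha_a>\alpha_*$, and $m_a=n$ otherwise. Put
\[
F_1:=\frac{e^h\,\overline g}{\sigma_1},\qquad F_2:=\sigma_2\,e^{-h}f,\qquad
c_1:=\frac{\pi(N_\geq-d)}{2|\Omega|},\qquad c_2:=\frac{\pi(d-N_>)}{2|\Omega|}.
\]
By \eqref{eq:star}, $c_1,c_2\geq0$. By \eqref{eq:match}, $F_1$ and $F_2$ are holomorphic off $\Sol_*$ and have at most simple poles there, with
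\begin{equation}\label{eq:resF}
|\mathrm{Res}_aF_j|\leq C\,|q_a|\,e^{-c_j|a|^2},\qquad a\in\Sol_*,\quad j=1,2 .
\end{equation}
On the set $\{\rho\geq\frac12\}$, where $f$ and $g$ are bounded, we have
\begin{equation}\label{eq:sizeF}
|F_1|\asymp|g|\,e^{-c_1|z|^2},\qquad|F_2|\asymp|f|\,e^{-c_2|z|^2}.
\end{equation}

\textsl{i)} Here $d\notin\Z$, so $c_1,c_2>0$. Fix $z$ with $\rho(z)\geq\frac12$ and consider
\[
\zeta\longmapsto\frac{F_j(\zeta)\,e^{2c_j\overline z\zeta-c_j|z|^2}}{\zeta-z}.
\]
By \eqref{eq:sizeF}, the numerator is $O(e^{-c_j|\zeta-z|^2})$ on $\{\rho\geq\frac12\}$. Integrating over large contours in this set shows that the residues add up to zero. The residue at $\zeta=z$ is $F_j(z)e^{c_j|z|^2}$. With $c:=\min\{c_1,c_2\}$, \eqref{eq:resF} and \eqref{eq:sizeF} then give
\begin{equation}\label{eq:sampling}
|f(z)|+|g(z)|\leq C\sum_{a\in\Sol_*}|q_a|\,e^{-c|z-a|^2}\qquad\text{if }\rho(z)\geq\tfrac12 .
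\end{equation}

Choose a smooth real function $s$ with bounded gradient, constant on each disk $\{|z-a|\leq\frac12\}$, $a\in\Sol$, and such that $s(z)-|z|$ is bounded. Test \eqref{eq:res} against $\omega:=e^{-\eta s}$, with $0<\eta<1$. Using \eqref{eq:sampling}, the Cauchy-Schwarz inequality and $\omega(z)\leq C\omega(a)e^{|z-a|}$, we obtain
\[
\sum_{a\in\Sol_*}\omega(a)|q_a|^2\leq C\eta\int_{\{\rho\geq1/2\}}\omega\,|f|\,|g|\leq C'\eta\sum_{a\in\Sol_*}\omega(a)|q_a|^2,
\]
with $C'$ independent of $\eta$. The sums are finite because the charges are bounded. Taking $\eta$ small shows that $q_a=0$ on $\Sol_*$. By \eqref{eq:sampling}, $f$ and $g$ vanish on $\{\rho\geq\frac12\}$, and hence everywhere by analytic continuation.

\textsl{ii)} If $f$ and $g$ have the same quasi-momentum, then $f\overline g$ is an elliptic function, so its residues in a cell add up to zero. By \eqref{eq:res}, $q_a=0$ on $\Sol_*$. Then $F_1$ and $F_2$ are entire by \eqref{eq:resF}, and bounded by \eqref{eq:sizeF} and the maximum principle. Hence they are constant, and
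\[
g\in\CC\,e^{-h}\,\overline{\sigma_1},\qquad f\in\CC\,e^{h}/\sigma_2 .
\]
These two lines do not depend on the pair. A non-zero element of either line can satisfy $T_{\gamma_1}u=e^{ik_1\gamma_1}u$ for at most one value of $e^{ik_1\gamma_1}$. This excludes only countably many $k_1$.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main} i) and of Theorem \ref{thm:landau}]
\mbox{}\\
In Theorem \ref{thm:main} i), assumption (A) holds for every $\lambda\in\R$. In Theorem \ref{thm:landau} we have $\Phi>0$. If $\Phi\leq N$, the set \eqref{eq:levels} is empty and (A) holds again. If $\Phi>N$, then $B>0$ and (B) holds for every $\lambda$ outside \eqref{eq:levels}. The points of \eqref{eq:levels} are eigenvalues of infinite multiplicity by \S\ref{sec:fact}.

Let $\Phi$ be irrational, and let $\lambda$ satisfy (A) or (B). If $\lambda$ were an eigenvalue, Propositions \ref{prop:thomas} i) and \ref{prop:limit} would produce a non-zero matched pair. This is excluded by Proposition \ref{prop:rigid} i).

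Let $\Phi$ be rational. Replacing $\gamma_1$ by an integer multiple, we may assume $\Phi\in\Z$. This changes neither $H$ nor $\Phi/N$, so it does not affect (A) and (B). Suppose that some $\lambda$ satisfying (A) or (B) belongs to the set $\mathcal E$ of Proposition \ref{prop:thomas} ii). Proposition \ref{prop:limit} then gives, for some $k_2$ and every $k_1\in\R$, a non-zero matched pair with quasi-momentum $(k_1,k_2)$. This contradicts Proposition \ref{prop:rigid} ii). Therefore $\mathcal E$ is empty in the setting of Theorem \ref{thm:main} i), and it is contained in the finite set \eqref{eq:levels} in the setting of Theorem \ref{thm:landau}. Proposition \ref{prop:thomas} ii) now yields both the absence of further eigenvalues and the absolute continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirac}]
By \eqref{eq:fact}, $\|\Pi_\pm\psi\|_2^2=\|\nabla_{\!\aav}\psi\|_2^2\pm\int B|\psi|^2$ on $C_c^\infty(\R^2\setminus\Sol)$. Hence $\Pi_\pm^*\Pi_\pm$ is the operator $H$ with $V=\pm B$, to which Theorem \ref{thm:main} i) applies. By polar decomposition, $\Pi_\pm\Pi_\pm^*$ and $\Pi_\pm^*\Pi_\pm$ are unitarily equivalent on the orthogonal complements of their kernels. These operators are the diagonal blocks of the squares of $H_{\mathrm D}^{(0)}$ and $H_{\mathrm D}^{(\pi)}$, which proves the claim for the squares. The claim for the Dirac operators follows from the spectral theorem, because $t\mapsto t^2$ maps null sets to null sets.
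\end{proof}

\end{document}
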